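\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\pf}{\par\noindent{\bf Proof: }}
\newcommand{\pfof}[1]{\par\noindent{\bf Proof of #1: }}
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{The Cube Recurrence by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carroll and Speyer
that the cube recurrence enumerates groves, for arbitrary initial conditions
and with all edge variables. Their proof rests on a many-to-many
correspondence between groves on two sets of initial conditions. We replace
it by a single sum over three faces of a cube, whose value is visibly
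unchanged when the cube is reflected through its center.
\end{abstract}

\section{Introduction}

Attach a quantity $f_{i,j,k}$ to each point of $\Z^3$, and require the values
at the corners of every unit cube to satisfy
$$f_{i,j,k}f_{i-1,j-1,k-1}=f_{i-1,j,k}f_{i,j-1,k-1}
+f_{i,j-1,k}f_{i-1,j,k-1}+f_{i,j,k-1}f_{i-1,j-1,k}.$$
This is the {\em cube recurrence}. Propp \cite{Propp} proposed it as a
companion to the octahedron recurrence, whose solutions enumerate perfect
matchings \cite{Speyer}. Fomin and Zelevinsky \cite{FZ} proved that its
solutions are Laurent polynomials in the initial values, and Carroll and
Speyer \cite{CS} identified the terms of these polynomials with graphs that
they called {\em groves}.

The proof in \cite{CS} alters the initial conditions one cube at a time. A
figure specifies how the groves before and after an alteration correspond.
The correspondence is one-to-three, one-to-one or three-to-one according to
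the degree of a vertex, and in each case the weights on the two sides are
compared under a substitution of variables. The alteration is a star--triangle
move on an electrical network \cite{FZ,GK}, and George \cite{George} gives the
argument in that language, with the same three cases and a normalizing factor.
With more machinery, Kenyon and Wilson \cite{KW} express grove sums as
Pfaffians, and Melotti \cite{Melotti} obtains groves from a loop model in
characteristic $2$.

Our aim is to do without the correspondence. We sum over the three upper faces
of the cube, and apply the recurrence once to remove a denominator. The
result, formula (\ref{sym}) below, is symmetric under the reflection that
exchanges the upper and lower faces, so it is also the sum over the lower
faces. Only one side is ever computed. There is no substitution or normalizing
factor, and the two-line Lemma \ref{rhombi} supplies the local geometry, so no
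picture is needed.

We keep from \cite{CS} the induction on cubes and the lowest-edge argument for
its base case. The seven local configurations that we sum also appear there.
Sorting local configurations by their boundary connections is a standard
device, applied to related recurrences by Kenyon and Pemantle \cite{KP} and by
Melotti \cite{Melotti}. Our contribution is the symmetric form of the
star--triangle relation and the shorter proof that it permits.

\section{The recurrence}\label{recursec}

Order $\Z^3$ coordinatewise, let $\e_1,\e_2,\e_3$ be its standard basis, and
put $\one=(1,1,1)$. The {\em height} of a point is the sum of its coordinates.
Whenever an index $s\in\{1,2,3\}$ is in use, $t$ and $t'$ denote the other two.

Let $C=\{v\in\Z^3\mid v\le(0,0,0)\}$, and let $\mL\subseteq C$ be an order
ideal with $C\setminus\mL$ finite. Its set of {\em initial conditions} is
$$\mI=\mI(\mL)=\{v\in\mL\mid v+\one\notin\mL\}.$$
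Take indeterminates $x_v$ for $v\in\mI$, and {\em edge variables}
$a_{j,k},b_{i,k},c_{i,j}$. For $v=(i,j,k)$ we abbreviate
$$\alpha_1(v)=a_{j,k},\qquad\alpha_2(v)=b_{i,k},\qquad\alpha_3(v)=c_{i,j},$$
so that $\alpha_s(v)$ does not depend on the $s$th coordinate of $v$. Set
$f_v=x_v$ for $v\in\mI$, and define $f_u$ for $u\in C\setminus\mL$ by
\begin{equation}\label{recur}
f_u\,f_{u-\one}=\sum_{s=1}^3\alpha_t(u)\,\alpha_{t'}(u)\,
f_{u-\e_s}\,f_{u-\one+\e_s}.
\end{equation}
This defines $f$ on the set
$\mV=\mI\cup(C\setminus\mL)=\{v\in C\mid v+\one\notin\mL\}$. Indeed, every
point $v$ occurring in (\ref{recur}) has $v\le u\le v+\one$, and so lies in
$\mV$. By induction on height, each $f_v$ is a quotient of nonzero polynomials
with nonnegative coefficients, so we never divide by zero.

An integer $N\ge0$ is a {\em cutoff} if every point of $C\setminus\mL$ has
height greater than $-N$. This is equivalent to the definition in \cite{CS},
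which asks that $\mI$ contain (i) every point of height at most $-N$ with
largest coordinate $0$, and (ii) no point of height at most $-N-3$ with all
coordinates negative. Our condition gives (i) and (ii) at once. Conversely, if
$u\in C\setminus\mL$ had height at most $-N$, then the first of
$u-\one,\ u-2\cdot\one,\ldots$ to lie in $\mL$ would violate (ii).

\section{Groves}\label{grovesec}

The unit square perpendicular to $\e_s$ with {\em top} $v$ is
$$r_s(v)=\{v,\ v-\e_t,\ v-\e_{t'},\ v-\e_t-\e_{t'}\}.$$
It is called a {\em rhombus} if it is contained in $\mI$. The diagonal through
$v$ is its {\em short edge}. The other diagonal is its {\em long edge}, and
carries the variable $\alpha_s(v)$.

\begin{lemma}\label{rhombi}
The square $r_s(v)$ is a rhombus if and only if $v\in\mL$ and
$v+\e_s\notin\mL$.
\end{lemma}
\pf The square lies in $\mL$ exactly when its greatest point $v$ does. Its
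translate by $\one$ misses $\mL$ exactly when the least point $v+\e_s$ of that
translate does. \eop

Fix a cutoff $N$. The {\em terminal sets} are:
\begin{itemize}
\item the pairs $\{(0,p,q),(p,0,q)\}$, $\{(p,q,0),(0,q,p)\}$,
$\{(q,0,p),(q,p,0)\}$, where $q<p<0$ and $p+q\in\{-N-1,-N-2\}$;
\item the triple $\{(0,p,p),(p,0,p),(p,p,0)\}$, where $2p\in\{-N-1,-N-2\}$;
\item the singletons $\{(0,0,q)\}$, $\{(0,q,0)\}$, $\{(q,0,0)\}$, where
$q\le-N-1$.
\end{itemize}
Their elements, the {\em terminals}, lie in $\mI$ by (i). An {\em $\mI$-grove
within radius $N$} is a graph $G$ with vertex set $\mI$, formed by choosing one
of the two edges of each rhombus, subject to two conditions:
\begin{itemize}
\item (Compactness) a rhombus whose top has height less than $-N$ contributes
its short edge;
\item (Connectivity) each terminal set lies within a component of $G$, and
each component contains exactly one terminal set.
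\end{itemize}
Its weight is
\begin{equation}\label{weight}
m(G)=\prod_{\substack{r_s(v)\text{ whose long}\\ \text{edge is in }G}}
\alpha_s(v)\ \prod_{v\in\mI}x_v^{\deg_G(v)-2}.
\end{equation}

For example, when $\mL=C$, the set $\mI$ is the union of the three {\em walls}
$\{v\in C\mid v_s=0\}$, and the rhombi are the unit squares in the walls. Let
$G_0$ be the graph of all their short edges. Within a wall these edges form
rays, which start on the axes and lose $2$ in height at each step. A component
of $G_0$ consists of the rays starting at one point of the axes. There are
three rays at the origin and two at any other such point; those at $(0,0,-d)$,
for instance, run through $(0,-n,-d-n)$ and $(-n,0,-d-n)$ for $n\ge0$. Every
vertex but the origin has degree $2$.

For general $\mL$, compactness leaves only finitely many choices, and a grove
differs from $G_0$ in finitely many vertices and edges. So there are finitely
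many groves, and (\ref{weight}) is a finite product. We can now state the main
theorem of \cite{CS}.

\begin{theorem}[Carroll--Speyer]\label{main}
For every $\mL$ as in Section \ref{recursec} and every cutoff $N$,
$$f_{0,0,0}=\sum_G m(G),$$
where $G$ runs over the $\mI$-groves within radius $N$.
\end{theorem}
The proof occupies Section \ref{proofsec}.

\section{Some consequences}

Lemma \ref{rhombi} also gives quick derivations of two corollaries from
\cite{CS}. Neither is used in the proof.

A line parallel to $\e_s$ leaves $\mL$ at most once, so distinct rhombi carry
distinct edge variables, and $m(G)$ determines $G$. Hence $f_{0,0,0}$ is a
Laurent polynomial with every coefficient equal to $1$, and the set of groves
does not depend on $N$.

Next, the exponents of each $x_v$ lie between $-1$ and $4$. An isolated vertex
of a grove would be a terminal singleton, but compactness puts short edges at
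those; this gives the lower bound. The rhombi containing $v$ correspond to the
edges $(w,w+\e_s)$ of the cube $[v,v+\one]$ that leave $\mL$. The six
increasing paths from $v$ to $v+\one$ cover the edges of this cube, and each
leaves $\mL$ just once. Thus $\deg_G(v)\le6$, which gives the upper bound.

\section{The main proof}\label{proofsec}

We fix $\mL$, $N$ and the solution $f$ throughout. If $\mM$ is an order ideal
with $\mL\subseteq\mM\subseteq C$, then $N$ is a cutoff for $\mM$ and
$\mI(\mM)\subseteq\mV$. Weight the $\mI(\mM)$-groves within radius $N$ by
(\ref{weight}) with $f_v$ in place of $x_v$, and let $Z(\mM)$ be their total
weight. The theorem says that $Z(\mL)=f_{0,0,0}$.

\begin{lemma}\label{base}
$Z(C)=f_{0,0,0}$.
\end{lemma}
\pf Take the component of $G_0$ whose rays start at height $-d$. If $d>N$, its
only terminal is the starting point, a terminal singleton. If $d\le N$, its
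terminals are the points of height $-N-1$ or $-N-2$, one on each ray, and they
form a terminal pair or the terminal triple. So $G_0$ is a grove, of weight
$f_{0,0,0}$.

Any other grove has a long edge; take one of least height. By compactness its
ends have height at least $-N-1$. The two disjoint rays that descend from these
ends, in the wall containing the edge, use only lower rhombi and so belong to
the grove. Each contains a terminal of height $-N-1$ or $-N-2$. This violates
connectivity, because no terminal set has two points in one wall. \eop

\begin{lemma}\label{step}
If $u$ is a minimal point of $C\setminus\mM$, then
$Z(\mM\cup\{u\})=Z(\mM)$.
\end{lemma}
\pf Name the other corners of the unit cube below $u$ by
$$\bar u=u-\one,\qquad p_s=u-\e_s,\qquad q_s=\bar u+\e_s.$$
Put $P=\{p_1,p_2,p_3\}$ and $P_s=P\setminus\{p_s\}$, and define $Q$ and $Q_s$
likewise. Write $\alpha_s=\alpha_s(u)=\alpha_s(p_s)$ and
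$f_A=\prod_{v\in A}f_v$.

Adding $u$ to $\mM$ replaces the vertex $\bar u$ by $u$. By Lemma \ref{rhombi},
it replaces the three lower faces of the cube by the three upper faces, and
changes no other rhombus. These faces are as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
face & short edge & long edge & edge variable\\ \hline
upper, $r_s(u)$ & $\{u,q_s\}$ & $P_s$ & $\alpha_s$\\
lower, $r_s(p_s)$ & $\{\bar u,p_s\}$ & $Q_s$ & $\alpha_s$
\end{tabular}
\end{center}
Their tops have height at least $-N$, so compactness restricts none of them.
Terminals belong to both vertex sets, so neither $u$ nor $\bar u$ is a
terminal.

Choose an edge in each of the common rhombi, subject to compactness. This gives
a graph $H$ on the common vertices; let $m(H)$ be its weight, with the second
product in (\ref{weight}) taken over those vertices. Set $[A]=1$ if $H$
satisfies connectivity once the points of $A$ are joined to one another, and
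$[A]=0$ otherwise. Define $[A,B]$ in the same way, joining the points of $A$ to
one another and the points of $B$ to one another.

Now complete $H$ on the upper faces. The weight is multiplied by $f_u^{-2}$,
and then by $f_uf_{q_s}$ or $\alpha_sf_{P_s}$ according as face $s$ contributes
its short or its long edge. Three long edges would isolate $u$, which
connectivity forbids. In any other completion $u$ is attached to $H$, so
connectivity depends only on which points of $P\cup Q$ the new edges link. With
no long edge they link $Q$. With a long edge in face $s$ alone they link $P_s$
and, separately, $Q_s$. With a short edge in face $s$ alone they link $P$,
while $u$ is a leaf. The completions that are groves therefore have total
weight $m(H)$ times
$$f_uf_Q\,[Q]+\sum_s\alpha_sf_{P_s}f_{Q_s}\,[P_s,Q_s]
+\frac{\sum_s\alpha_t\alpha_{t'}f_{p_s}f_{q_s}}{f_u}\,f_P\,[P].$$
By (\ref{recur}) the fraction is $f_{\bar u}$, so this expression equals
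\begin{equation}\label{sym}
\boxed{\ f_uf_Q\,[Q]+\sum_s\alpha_sf_{P_s}f_{Q_s}\,[P_s,Q_s]
+f_{\bar u}f_P\,[P].\ }
\end{equation}

Exchanging the letters $u\leftrightarrow\bar u$ and $p\leftrightarrow q$ swaps
the two rows of the table and preserves the relation (\ref{recur}). Hence the
sum over completions of the same graph $H$ on the lower faces is obtained from
(\ref{sym}) by this exchange. But the exchange leaves (\ref{sym}) as it is.
Multiplying by $m(H)$ and summing over $H$ proves the lemma. \eop

\pfof{Theorem \ref{main}} Add the points of $C\setminus\mL$ to $\mL$ one at a
time, in order of increasing height. Lemma \ref{step} gives $Z(\mL)=Z(C)$, and
Lemma \ref{base} gives $Z(C)=f_{0,0,0}$. \eop

\section{Further questions}

Carroll and Speyer asked for a proof of Theorem \ref{main} by graphical
condensation in the manner of Kuo \cite{Kuo}, in which the initial conditions
stay fixed and pairs of groves are superimposed. The argument above varies the
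initial conditions and does not answer that question.

One may also ask whether the local identities behind the hexahedron and Kashaev
recurrences \cite{KP,Melotti} have a form like (\ref{sym}), in which the two
opposite corners of the cube enter on an equal footing and only one side needs
to be computed.

\end{document}
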